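\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\nn}{\mathbf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[theo]{Remarks}

\begin{document}

\title[Kinetic equations in domains with cusps]{Exponential relaxation of kinetic equations in domains with cusps and of hard spheres at any density}
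\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exponential convergence to equilibrium for kinetic equations with specular reflection in domains that need not be Lipschitz. The results are of two kinds.

(1) Relaxation and Fokker--Planck equations decay exponentially in $L^2$ when the piecewise smooth boundary is locally either a continuous graph or made of finitely many convex obstacles, which may touch in any way. In the second case so does the linearized Boltzmann equation. The proof uses multipliers that keep solutions from concentrating at the boundary, in place of an auxiliary elliptic problem.

(2) We carry the decay over to weighted $L^1$ and $L^\infty$ spaces. A finite hard-sphere gas with an Andersen thermostat is geometrically ergodic on each component of its configuration space, for all radii. Maxwellians are exponentially stable for the nonlinear Boltzmann equation in a periodic bed of touching spheres.
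\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}

We study the long-time behaviour of
\begin{equation}\label{eq:main}
\partial_t h+v\cdot\nabla_x h=\cC h \ \text{ in }\Omega\times\R^n,\qquad
h(t,x,v)=h\big(t,x,v-2(v\cdot\nn)\nn\big)\ \text{ on }\partial\Omega .
\end{equation}
Here $\nn$ is the outward normal, $M$ is the standard Gaussian density, $Mh$ is the particle density, and the collision operator $\cC$ acts on $v$ only. Relaxation in $x$ has to come from the transport, so it depends on the shape of $\Omega$. For the Neumann heat equation a continuous boundary is enough. The known results for \eqref{eq:main} ask for more.

Guo \cite{Guo} treated the Boltzmann equation in analytic strictly convex domains. Kim and Lee extended this to $C^3$ strictly convex domains and to some non-convex cylinders \cite{KL1,KL2}. Bernou, Carrapatoso, Mischler and Tristani \cite{BCMT} obtained constructive $L^2$ decay for a large class of collision operators in smooth domains, through elliptic regularity. The space-time Poincar\'e method of \cite{AAMN} has been adapted to smooth reflecting boundaries \cite{EL}, and sharp rates for smooth convex domains are given in \cite{DFZ}. The approach of \cite{DHHM} rests on a right inverse of the divergence with values in $H^1_0$. Such an inverse exists in John domains \cite{ADM}, but not in domains with an outward cusp \cite{Fr}.

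This leaves open whether \eqref{eq:main} relaxes exponentially beyond these classes, and in particular in the presence of cusps. Cusps occur in basic models. A bed of grains has one at each point of contact. The configuration space of hard spheres has them at critical radii \cite{BBK}: for two discs of diameter $1/2$ on the unit torus, the relative position ranges over a curvilinear square with four cusps. The analysis of the Metropolis algorithm for hard spheres in \cite{DLM} assumes low density in order to have a Lipschitz domain. The ergodicity theorem for event-chain dynamics in \cite{MGM} also has a density condition, and the analysis of the Andersen thermostat in \cite{ELi} concerns smooth potentials. We answer the question for two classes of domains that cover these examples.

\subsection{The domains and the equations}

Let $\Omega$ be a bounded connected open subset of $\R^n$, or a connected open subset of a flat torus. On a torus, local statements refer to the preimage of $\Omega$ in $\R^n$. To define reflections we always assume:
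\begin{itemize}
\item[{\bf (R)}] $\partial\Omega$ has finite $(n-1)$-dimensional Hausdorff measure. Outside a closed subset $\Sigma$ of measure zero, it is a $C^1$ hypersurface $\Gamma$ with $\Omega$ on one side.
\end{itemize}

\begin{defin}\label{def:types}
A point $x_0\in\partial\Omega$ is of \emph{graph type} if, near $x_0$ and in suitable orthonormal coordinates, $\Omega=\{x_n<\varphi(x')\}$ with $\varphi$ continuous. It is of \emph{convex type} if there are a neighbourhood $W$ of $x_0$ and closed convex sets $O_1,\dots,O_m$, disjoint from $\Omega$, such that $\partial\Omega\cap W\subset O_1\cup\dots\cup O_m$.
\end{defin}

No transversality is required between the $O_a$. We work in $H=L^2(\Omega\times\R^n,M\,dx\,dv)$, with norm $\|\cdot\|$, and consider three collision operators.

\smallskip
\noindent\emph{(a) The Andersen thermostat} \cite{An}. Here $v=(v_1,\dots,v_N)\in(\R^d)^N$ and $\cC=\nu\sum_i(\Pi_i-1)$, where $\nu>0$ and $\Pi_i$ is the Gaussian average in $v_i$. The case $N=1$ is the linear BGK equation.

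\smallskip
\noindent\emph{(b) The Fokker--Planck operator} $\cC=\Delta_v-v\cdot\nabla_v$.

\smallskip
\noindent\emph{(c) The linearized hard-sphere Boltzmann operator} $\cC=-\nu(|v|)+\cK$, for $n=3$.

\smallskip
Let $P$ be the orthogonal projection of $H$ onto the space $\cN_\Omega$ of equilibria. In cases (a) and (b) these are the constants. In case (c) they are the functions $a+b(x)\cdot v+c|v|^2$, where $a,c$ are constants and $b$ is an infinitesimal rigid motion tangent to $\Gamma$. In cases (a) and (c), equation \eqref{eq:main} defines a semigroup $S(t)$ on $H$. Weak solutions for (b) are defined in \eqref{eq:weak}.

\subsection{The main results}

\begin{theo}[Decay in $L^2$]\label{theo:L2}
In cases (a) and (b), assume that every boundary point is of graph type or of convex type. In case (c), assume that every boundary point is of convex type. Then there are $C,\lambda>0$ such that, for all $h_0\in H$,
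\begin{equation}\label{eq:decay}
\|h(t)-Ph_0\|\le Ce^{-\lambda t}\|h_0-Ph_0\| .
\end{equation}
In cases (a) and (c) this holds for $h(t)=S(t)h_0$ and all $t\ge0$. In case (b) there is a weak solution with datum $h_0$ for which it holds for almost all $t\geq0$.
\end{theo}

We write $\jv=(1+|v|^2)^{1/2}$ and $\|h\|_{L^1(m)}=\int|h|\,m\,M\,dx\,dv$.

\begin{theo}[Decay in weighted $L^1$]\label{theo:L1}
In case (a), assume that every boundary point is of convex type, and let $0<k\le2$. Then there are $C,\lambda>0$ such that
\[
\|S(t)h_0-Ph_0\|_{L^1(\jv^k)}\le Ce^{-\lambda t}\|h_0\|_{L^1(\jv^k)}\qquad (t\ge0).
\]
If $N=1$, this also holds for $k=0$.
\end{theo}

\begin{cor}[Hard spheres]\label{cor:hs}
Consider $N$ spheres of unit mass and arbitrary radii in $\T^d$ or in a bounded convex polytope of $\R^d$, $d\ge2$. Let $\Omega\subset\R^{Nd}$ (or $\T^{Nd}$) be any connected component of the open set of admissible configurations. Then Theorem~\ref{theo:L2} in cases (a) and (b), and Theorem~\ref{theo:L1}, hold in $\Omega$.
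\end{cor}

\begin{proof}
The excluded sets are the convex cylinders $\{|x_i-x_j-\ell|\le r_i+r_j\}$, with $\ell$ a period, and half-spaces. They form a locally finite family, so every boundary point is of convex type. Their boundaries are irreducible algebraic hypersurfaces, and two distinct ones meet in dimension at most $n-2$. This gives (R). Specular reflection on a cylinder is the law of elastic collisions.
\end{proof}

For the nonlinear Boltzmann equation we write the density as $M+\sqrt M g$ and identify $g$ with $h=g/\sqrt M$. The equation becomes \eqref{eq:main} in case (c), with an added quadratic term $\cQ(g,g)$. We set $\|g\|_\beta=\operatorname{ess\,sup}\jv^\beta|g|$.

\begin{theo}[Nonlinear stability in a packed bed]\label{theo:NL}
Let $\Omega$ be a component of the complement in $\T^3$ of finitely many closed balls, which may touch or overlap. Let $\beta>3$. There are $\eps_0,C,\lambda>0$ with the following property. If $\|g_0\|_\beta\le\eps_0$ and $Pg_0=0$, then the hard-sphere Boltzmann equation with specular reflection has a global mild solution with $\|g(t)\|_\beta\le Ce^{-\lambda t}\|g_0\|_\beta$. It is the only mild solution satisfying this bound.
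\end{theo}

\begin{rems}
\begin{enumerate}
\item To our knowledge, these are the first exponential decay results for specular reflection that allow cusps.
\item For generic radii the domain in Corollary~\ref{cor:hs} is Lipschitz. The corollary needs neither genericity nor a bound on the density.
\item Assumption (R) alone is not enough. If $\Omega$ contains a sequence of rooms whose doors have negligible area compared with their volume, the indicator functions of the rooms are almost invariant.
\item The rates come from compactness and are not explicit. In case (b) we do not prove uniqueness of weak solutions. The estimate holds uniformly for the Yosida approximations, and hence for each of their limits.
\end{enumerate}
\end{rems}

The proofs combine the following ingredients.
\begin{itemize}
\item Near a singular boundary point we find a vector field $Z$ such that $Z(x)\cdot v$ never decreases at a reflection, however many reflections occur. At a point of convex type, $Z$ is built from the distance to the \emph{intersection} of the obstacles. Monotonicity of this kind goes back to \cite{Va,Il,BFK} in billiard theory.
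\item We use $Z\cdot v$ as a weight on $h^2$, in the manner of Morawetz \cite{Mo} and Lions--Perthame \cite{LP}. Such weights are used in \cite[Section~4]{MM} to obtain dissipativity at infinity. Here they exclude concentration at $\partial\Omega$, after which only interior regularity is needed.
\item We change the function space by splitting the evolution into a contracting part and a regularizing part and iterating. This is the factorization method of \cite{GMM,MM} and, for $L^\infty$, the $L^2$--$L^\infty$ scheme of \cite{Guo}.
\end{itemize}

\subsection{Plan of the paper}
Section~\ref{sec:geo} constructs the flow and the multipliers. Theorems~\ref{theo:L2}, \ref{theo:L1} and \ref{theo:NL} are proved in Sections~\ref{sec:L2}, \ref{sec:L1} and \ref{sec:NL} respectively.

\section{The billiard flow and its multipliers}\label{sec:geo}

\subsection{The transport operator}

The next lemma is classical \cite[Chapter~6]{CFS}. We recall why (R) suffices.

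\begin{lem}
For almost every $(x,v)$, the billiard trajectory $\Phi_t(x,v)=(X_t,V_t)$ is defined for all $t\in\R$. It has finitely many reflections in bounded time, all transversal and at points of $\Gamma$. The flow preserves $|v|$ and $dx\,dv$.
\end{lem}

\begin{proof}
Fix $v\ne0$. The projection along $v$ maps $\Sigma$ to a null set. By the area formula, the same is true of the set of points of $\Gamma$ where $v$ is tangent. So almost every line meets $\partial\Omega$ only transversally, at points of $\Gamma$.

Give $\Gamma_-=\{(x,v)\in\Gamma\times B_R:v\cdot\nn<0\}$ the finite measure $|v\cdot\nn|\,d\sigma\,dv$, and let $\tau$ be the time of the next contact. The map $(x,v,t)\mapsto(x+tv,v)$, $0<t<\tau$, is injective with Jacobian $|v\cdot\nn|$. Hence $\tau<\infty$ almost everywhere. The same holds backward in time. Comparing the two parametrizations shows that a flight followed by a reflection is a measure-preserving bijection of $\Gamma_-$, up to null sets. By Poincar\'e recurrence, the sums of $\tau$ along almost every orbit diverge in both directions. The flow is the suspension of this map, completed by free motion for the points that never meet $\partial\Omega$.
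\end{proof}

Thus $U(t)h=h\circ\Phi_{-t}$ is a unitary group on $H$ that commutes with functions of $|v|$. We denote its generator by $-\cT$. This is the operator $-v\cdot\nabla_x$ with specular reflection.

A Lipschitz field $Z:\overline\Omega\to\R^n$ is called \emph{inward} if $Z\cdot\nn\le0$ on $\Gamma$. We associate with it the bounded functions
\[
w_Z=\jv^{-2}Z(x)\cdot v,\qquad q_Z=\jv^{-2}\sum_{i,j}v_iv_j\,\partial_iZ_j(x).
\]

\begin{lem}\label{lem:mult}
If $Z$ is inward and $h\in\Dom(\cT)$ is real, then $\langle q_Zh,h\rangle\le-2\langle\cT h,w_Zh\rangle$.
\end{lem}

\begin{proof}
At a reflection with incoming velocity $v$, we have $v\cdot\nn>0$ and $w_Z$ jumps by $-2\jv^{-2}(v\cdot\nn)(Z\cdot\nn)\ge0$. Hence $w_Z\circ\Phi_t-w_Z\ge\int_0^tq_Z\circ\Phi_s\,ds$ almost everywhere for $t>0$. Multiply by $h^2M$ and integrate. Since the measure is invariant,
\[
\langle w_ZU(t)h,U(t)h\rangle-\langle w_Zh,h\rangle\ge\int_0^t\langle q_ZU(s)h,U(s)h\rangle\,ds .
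\]
Divide by $t$ and let $t\to0$.
\end{proof}

\subsection{Convex corners}

A \emph{corner} is a pair $(B,D)$ of the following form. The set $B$ is an open ball (small enough to embed, in the case of a torus). The set $\partial\Omega\cap B$ is covered by finitely many closed convex sets disjoint from $\Omega$, and $D$ is their intersection, assumed nonempty. We write $\frac12B$ for the concentric ball of half the radius, and set $\varrho=\dist(\cdot,D)$.

The function $\varrho$ is convex, and positive on $\Omega$. Outside $D$ we have $\nabla\varrho=(x-\pi(x))/\varrho$, where $\pi$ is the nearest point projection onto $D$, which is $1$-Lipschitz.

\begin{lem}\label{lem:corner}
\begin{enumerate}
\item The points of convex type are covered by countably many sets $D\cap\frac12B$, with $(B,D)$ a corner.
\item For a corner $(B,D)$, we have $(x-y)\cdot\nn(x)\le0$ whenever $x\in\Gamma\cap B$ and $y\in D$.
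\item As long as a trajectory of speed $|v|$ stays in $B$, the functions $t\mapsto\varrho(X_t)$ and $t\mapsto|X_t-y|^2-|v|^2t^2$, $y\in D$, are convex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Countably many neighbourhoods $W$ as in Definition~\ref{def:types} cover these points. Given $x\in\partial\Omega\cap W$, let $D$ be the intersection of those $O_a$ that contain $x$. Choose a ball $B\subset W$ with rational centre and radius that misses the other $O_a$ and has $x\in\frac12B$.

(2) The point $x$ lies in one of the convex sets, and so does $y$. The segment $[x,y]$ therefore does not enter $\Omega$.

(3) Both functions are convex during free flight. At a reflection the velocity jumps by a positive multiple of $-\nn$, so by (2) their derivatives jump upward. The exception is $\varrho(X_t)$ at a reflection point in $D$. There the function is at its minimum, so its derivative again jumps upward.
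\end{proof}

\subsection{Construction of the multipliers}

Set $\theta_\delta(s)=\min(s/\delta,1)$. Below, $\chi$ is a smooth cut-off with $0\le\chi\le1$.

\begin{lem}\label{lem:Z}
\begin{enumerate}
\item Let $(B,D)$ be a corner, let $\chi$ be supported in $B$, and let $\delta>0$. There is an inward field with $|Z|\le1$ such that, almost everywhere in $\Omega$ and for all $v$,
\[
\sum_{i,j}v_iv_j\partial_iZ_j\ge\frac\chi\delta\,\mathbf 1_{\{\varrho<\delta\}}(v\cdot\nabla\varrho)^2-\|\nabla\chi\|_\infty|v|^2 .
\]
\item Let $\chi$ be supported in a small neighbourhood $W$ of a point of graph type, and let $\delta>0$. There are an open set $G_\delta\supset\partial\Omega\cap W$ and an inward field with $|Z|\le1$ such that, almost everywhere in $\Omega$,
\[
\operatorname{div}Z\ge\frac{\chi}{4\delta}\mathbf 1_{G_\delta}-\|\nabla\chi\|_\infty .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $Z=\chi\,\theta_\delta(\varrho)\nabla\varrho=\chi\,(x-\pi(x))/\max(\varrho,\delta)$. This field is Lipschitz, and it is inward by Lemma~\ref{lem:corner}(2). The gradient of $\theta_\delta(\varrho)\nabla\varrho$ is $\theta_\delta'(\varrho)\nabla\varrho\otimes\nabla\varrho+\theta_\delta(\varrho)\nabla^2\varrho$, and $\nabla^2\varrho\ge0$.

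(2) Choose a smooth $\varphi_\delta$ with $|\varphi_\delta-\varphi|\le\delta$, and let $s=\varphi_\delta(x')+2\delta-x_n$. Then $s\ge\delta$ on $\overline\Omega\cap W$, and $s\le3\delta$ on $\partial\Omega\cap W$. Take $Z=-\chi\,\theta_{4\delta}(s)e_n$ and $G_\delta=W\cap\{s<4\delta\}$. The direction $-e_n$ leads from the graph into $\Omega$, so $\nn\cdot e_n\ge0$ and $Z$ is inward. Finally $\operatorname{div}Z=\chi\theta_{4\delta}'(s)-\theta_{4\delta}(s)\partial_n\chi$.
\end{proof}

\section{Decay in $L^2$}\label{sec:L2}

\subsection{Properties of the collision operators}

In case (b) we first replace $\cC$ by its bounded Yosida approximation $\cC(1-\eps\cC)^{-1}$, $0<\eps\le1$. Until Section~\ref{sec:end} this operator is also denoted by $\cC$, and no constant depends on $\eps$.

Let $\cN$ be the kernel of $\cC$ in $L^2(M\,dv)$, and let $\Pi$ be the orthogonal projection onto it. The space $\cN$ consists of the constants in cases (a) and (b), and is spanned by $1,v,|v|^2$ in case (c). The nonnegative form $\cE(h)=-\langle\cC h,h\rangle$ satisfies, in the velocity variable,
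\begin{equation}\label{eq:form}
\|h-\Pi h\|^2\le C\cE(h),\qquad \cE(\jv^{-2}v_jh)\le C\big(\|h\|^2+\cE(h)\big),\qquad \cE(p)\le C_p
\end{equation}
for every polynomial $p$. We check this in each case.
\begin{itemize}
\item In case (a), $\cC$ is bounded and the $\Pi_i$ are commuting projections with product $\Pi$.
\item In case (b), $\cE(h)=\min_g\{\|\nabla_vg\|^2+\eps^{-1}\|h-g\|^2\}$, and the minimizer satisfies $\|g\|\le\|h\|$. Testing with $\jv^{-2}v_jg$ and with $p$ gives the last two bounds. The spectral gap is $1/(1+\eps)$.
\item In case (c), $\nu$ is comparable to $\jv$, $\cK$ is bounded, and $\cE(h)$ is comparable to $\|\nu^{1/2}(h-\Pi h)\|^2$ \cite[Chapter~3]{Gl}.
\end{itemize}

In each case $-\cT+\cC$, with domain $\Dom(\cT)\cap\Dom(\cC)$, generates a contraction semigroup $S(t)$. It is a bounded perturbation of $-\cT$, or of the normal operator $-\cT-\nu$. The space $\cN_\Omega$ lies in the kernel of the generator and of its adjoint, so $P$ commutes with $S(t)$.

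\subsection{Compactness of weakly dissipated solutions}

\begin{lem}\label{lem:compact}
Under the assumptions of Theorem~\ref{theo:L2}, let $h_k$ be real solutions with data in the domain of the generator, where $\eps$ may depend on $k$. Suppose that $\|h_k(0)\|\le1$ and $\int_0^1\cE(h_k)\,dt\to0$. Then a subsequence converges strongly in $L^2(0,1;H)$. The limit satisfies $h=\Pi h$, and $(\partial_t+v\cdot\nabla_x)h=0$ in $(0,1)\times\Omega\times\R^n$.
\end{lem}

\begin{proof}
By \eqref{eq:form}, $h_k-\Pi h_k\to0$. Write $\Pi h_k=\sum_ja_k^j(t,x)e_j(v)$ in an orthonormal basis of $\cN$. After extraction, $a_k\rightharpoonup a$ in $L^2$, and the measures
\[
\mm_k=\Big(\int_0^1|a_k(t,x)|^2dt\Big)dx
\]
converge weakly to a measure $\mm$ on the compact set $\overline\Omega$.

\smallskip\noindent\emph{Step 1. Interior compactness.}
Test the equation in $v$ against a polynomial $p$. By the Cauchy--Schwarz inequality for $\cE$, $\int p\,\cC h_k\,M\,dv\to0$ in $L^2_{t,x}$. Hence
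\[
\int p\,(\partial_t+v\cdot\nabla_x)\Pi h_k\,M\,dv\to0\quad\text{in }H^{-1}((0,1)\times\Omega).
\]
Let $p$ run through a basis of $\cN+\sum_iv_i\cN$. We obtain $La_k\to0$ in $H^{-1}$, where $L$ is a first-order system with constant coefficients. In particular $La=0$, which is the transport equation for the limit.

The symbol of $L$ is injective at each real $(\tau,\xi)\ne0$, because $(\tau+\xi\cdot v)\sum_ja^je_j(v)\equiv0$ forces $a=0$. Plancherel's theorem then gives
\[
\|u\|_{L^2}\le C\|Lu\|_{H^{-1}}+C\|u\|_{H^{-1}} .
\]
Apply this to $u=\zeta(a_k-a)$, with $\zeta\in C_c^\infty((0,1)\times\Omega)$. By Rellich's theorem, $a_k\to a$ in $L^2_{\rm loc}$.

\smallskip\noindent\emph{Step 2. No concentration at the boundary.}
Let $Z$ be inward with $|Z|\le1$. By Lemma~\ref{lem:mult},
\[
\frac d{dt}\langle w_Zh_k,h_k\rangle\ge\langle q_Zh_k,h_k\rangle+2\langle\cC h_k,w_Zh_k\rangle .
\]
By \eqref{eq:form}, the last term is at most $C\cE(h_k)^{1/2}(1+\cE(h_k))^{1/2}$ in absolute value, so it tends to $0$ in $L^1(0,1)$. We also have $|w_Z|\le1$, $q_Z\in L^\infty$ and $h_k-\Pi h_k\to0$. Therefore
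\begin{equation}\label{eq:mor}
\limsup_{k\to\infty}\int_0^1\langle q_Z\Pi h_k,\Pi h_k\rangle\,dt\le2 .
\end{equation}
This bound does not involve the Lipschitz constant of $Z$.

Since $\cN$ is finite-dimensional, there is $\kappa>0$ such that
\[
\int\jv^{-2}(v\cdot e)^2p^2M\,dv\ge\kappa\int p^2M\,dv\qquad(p\in\cN,\ |e|=1).
\]
Let $(B,D)$ be a corner and take $\chi=1$ on $\frac12B$. Insert the field of Lemma~\ref{lem:Z}(1) in \eqref{eq:mor}. Since $\{\varrho<\delta\}$ is open, we obtain
\[
\frac\kappa\delta\int_{\{\varrho<\delta\}}\chi\,d\mm\le2+\|\nabla\chi\|_\infty .
\]
Letting $\delta\to0$ gives $\mm(D\cap\frac12B)=0$. By Lemma~\ref{lem:corner}(1), $\mm$ does not charge the points of convex type.

Points of graph type arise only in cases (a) and (b). There $\Pi h_k$ does not depend on $v$, and $\int q_ZM\,dv$ is a fixed positive multiple of $\operatorname{div}Z$. Lemma~\ref{lem:Z}(2) and \eqref{eq:mor} give $\int_{\partial\Omega}\chi\,d\mm\le C_\chi\delta$ for all $\delta$. Altogether $\mm(\partial\Omega)=0$.

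\smallskip\noindent\emph{Step 3. Conclusion.}
By Step 2, the mass of $|a_k|^2$ outside a large compact subset of $\Omega$ is small, uniformly in large $k$. Its mass near $t=0$ and $t=1$ is small because $\|h_k(t)\|\le1$. With Step 1, this gives $a_k\to a$ in $L^2$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo:L2}}\label{sec:end}

We claim that $\|S(1)(1-P)\|\le\theta$ for some $\theta<1$ independent of $\eps$. This implies \eqref{eq:decay} for $S(t)$.

Suppose the claim fails. Then there are real solutions $h_k$, with data in the domain of the generator, such that $Ph_k(0)=0$, $\|h_k(0)\|=1$ and $\|h_k(1)\|\to1$. Since $\frac d{dt}\|h_k\|^2=-2\cE(h_k)$, Lemma~\ref{lem:compact} applies. The limit $h$ has norm $1$ in $L^2(0,1;H)$ and satisfies $Ph(t)=0$.

In cases (a) and (b), $h$ is independent of $v$ and solves the transport equation. It is therefore constant, hence zero, which is a contradiction.

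In case (c), let $\phi\in H$ have bounded support in $v$. Then
\[
\frac d{dt}\langle h_k,U(t)\phi\rangle=\langle\cC h_k,U(t)\phi\rangle\to0\quad\text{in }L^1(0,1).
\]
So $h(t)=U(t)h_*$, where $h_*$ is a weak limit of $h_k(0)$. Write $h=a+b\cdot v+c|v|^2$. The transport equation reads
\[
\partial_ta=0,\qquad \partial_tb+\nabla a=0,\qquad \partial_tc\,\mathrm{Id}+\nabla^{\rm sym}b=0,\qquad\nabla c=0 .
\]
Conservation of mass shows that $c$ is constant, so $\nabla^{\rm sym}b=0$. Differentiating in time gives $\nabla^2a=0$. Thus $\nabla a$ is a constant vector $\alpha$, and $b(t)=b(0)-t\alpha$. Since $\|h(t)\|$ is constant, $\alpha=0$. Hence $h$ is stationary and invariant under reflections, which forces $b\cdot\nn=0$ on $\Gamma$. So $h\in\cN_\Omega$, and $h=0$. This contradiction proves the claim.

It remains to let $\eps\to0$ in case (b). Let $h_\eps$ be the approximate solution, and set $g_\eps=(1-\eps(\Delta_v-v\cdot\nabla_v))^{-1}h_\eps$. The energy identity gives
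\[
\int_0^\infty\big(\|\nabla_vg_\eps\|^2+\eps^{-1}\|h_\eps-g_\eps\|^2\big)\,dt\le\tfrac12\|h_0\|^2 .
\]
Along a subsequence, $h_\eps$ and $g_\eps$ have a common weak limit $h\in L^\infty(\R_+;H)$, with $\nabla_vh\in L^2(\R_+;H)$. It satisfies
\begin{equation}\label{eq:weak}
\langle h_0,\phi(0)\rangle+\int_0^\infty\big(\langle h,\partial_t\phi+\cT\phi\rangle-\langle\nabla_vh,\nabla_v\phi\rangle\big)\,dt=0
\end{equation}
for all $\phi\in C^1_c([0,\infty);\Dom(\cT)\cap\Dom(\nabla_v))$. This is what we call a weak solution. The bound \eqref{eq:decay} passes to the weak limit. \qed

\section{Decay in weighted $L^1$ for the Andersen thermostat}\label{sec:L1}

In case (a), $S(t)$ describes the law of the following Markov process. The point $(X_t,V_t)$ follows the billiard flow. At the times of $N$ independent Poisson clocks of rate $\nu$, the corresponding block $v_i$ is replaced by a fresh Gaussian vector. The process is defined for almost every starting point. The operator $S(t)$ is positive, preserves the integral, and is a contraction of $L^\infty$. In this section, integrals are taken with respect to $M\,dx\,dv$.

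\subsection{The regularizing part of the semigroup}

Call a set $E\subset\overline\Omega$ \emph{good} if, for every $R$, there are $t,c,C>0$ and an operator $\cA$ such that, for all $h\ge0$,
\begin{equation}\label{eq:good}
0\le\cA h\le S(t)h,\qquad\|\cA h\|_{L^\infty}\le C\int h,\qquad\int\cA h\ge c\int_{E\times B_R}h .
\end{equation}
We may increase $t$ by composing $\cA$ with the semigroup. Averaging the operators then shows that a finite union of good sets is good.

\begin{lem}\label{lem:good}
If every boundary point is of convex type, then $\overline\Omega$ is good.
\end{lem}

\begin{proof}
For $x_0\in\partial\Omega$, let $m(x_0)$ be the least possible number of convex sets in Definition~\ref{def:types}. Set $m=0$ on $\Omega$. By compactness, it suffices to show that every $x_0$ has a good neighbourhood in $\overline\Omega$. We argue by induction on $m(x_0)$.

\smallskip\noindent\emph{Step 1. Interior points.}
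Suppose $B(x_0,2r)\subset\Omega$, and choose $\tau$ with $\tau(R+\sqrt N)<r$. Start in $B(x_0,r)\times B_R$. Consider the event that each block is refreshed exactly twice before time $\tau$, once in $[0,\tau/3]$ and once in $[2\tau/3,\tau]$, each time to a vector of norm at most $1$. This event has a fixed positive probability, and on it there is no reflection.

Given the jump times and the final velocities, each block of $X_\tau$ is an affine function of the first fresh velocity of that block, with slope at least $\tau/3$. So on this event $(X_\tau,V_\tau)$ has a bounded density, supported in $\{|v|\le\sqrt N\}$, uniformly in the starting point. Restricting the evolution to these starting points and to this event defines an operator $\cA$ satisfying \eqref{eq:good} for $E=B(x_0,r)$.

\smallskip\noindent\emph{Step 2. Boundary points.}
Take $m(x_0)$ convex sets as in Definition~\ref{def:types}. By minimality they all contain $x_0$, so they define a corner $(B(x_0,3r),D)$. Any point of $\overline\Omega\cap B(x_0,3r)$ outside $D$ misses one of these sets, and so has a smaller value of $m$. Given $R$, set
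\[
R_1=\sqrt N(R+2),\qquad R'=R+R_1+1,\qquad\tau=r/R' .
\]
By the induction hypothesis, the compact set
\[
F=\overline\Omega\cap\overline{B(x_0,2r)}\cap\{\varrho\ge\tau/2\}
\]
is good.

Start in $B(x_0,r)\times B_R$, and consider the following event:
\begin{itemize}
\item there is exactly one refreshment before time $\tau$, and it occurs at a time $s\le\tau/2$;
\item it concerns the first block $i$ that maximizes $|\nabla_i\varrho(X_s)|$, where $\nabla_i$ is the gradient in the $i$-th block;
\item the new $v_i$ is within distance $1$ of $R_1\nabla_i\varrho/|\nabla_i\varrho|$.
\end{itemize}
The probability of this event is bounded below, uniformly in the starting point. On it the speed never exceeds $R'$, so the trajectory stays in $B(x_0,2r)$. Since $|\nabla_i\varrho|\ge N^{-1/2}$, just after time $s$ we have
\[
V\cdot\nabla\varrho\ge(R_1-1)N^{-1/2}-R\ge1 .
\]
By Lemma~\ref{lem:corner}(3), $\varrho(X_t)$ is convex on $[s,\tau]$, whatever the number of reflections. Hence $\varrho(X_\tau)\ge\tau/2$, and $(X_\tau,V_\tau)\in F\times B_{R'}$. If $\cA$ satisfies \eqref{eq:good} for $F$ and $R'$, then $\cA S(\tau)$ satisfies it for $\overline\Omega\cap B(x_0,r)$ and $R$.
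\end{proof}

\subsection{End of the proof of Theorem~\ref{theo:L1}}

Reflections preserve the energy, so $\mathbb E|V_t|^2=n+e^{-\nu t}(|v|^2-n)$. Jensen's inequality gives
\begin{equation}\label{eq:lyap}
\mathbb E\langle V_t\rangle^k\le e^{-\nu kt/2}\jv^k+b,\qquad b=(1+n)^{k/2}.
\end{equation}
Let $\gamma=e^{-\nu k/2}$, and fix $R$ with $2b\le(1-\gamma)\langle R\rangle^k$. Lemma~\ref{lem:good} provides $T\ge1$, $c\in(0,1)$ and $\cA$ satisfying \eqref{eq:good} with $E=\overline\Omega$ and $t=T$. We split
\[
S(T)=\cA+\cB,\qquad\cB\ge0 .
\]
As in \cite{HM}, we use the weight $W=1+\sigma\jv^k$ with $\sigma=c/(2b)$. By \eqref{eq:good} and \eqref{eq:lyap},
\[
\cB^*W\le1-c\mathbf 1_{\{|v|\le R\}}+\sigma(\gamma\jv^k+b).
\]
For $|v|\le R$, the right side is at most $1-c/2+\sigma\gamma\jv^k$. For $|v|>R$, it is at most $1+\sigma\frac{1+\gamma}2\jv^k$. Hence $\cB^*W\le\theta W$ with $\theta<1$, that is, $\cB$ has norm at most $\theta$ on $L^1(W)$.

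Now use the factorization
\[
(1-P)S(jT)=(1-P)\cB^j+\sum_{i=0}^{j-1}(1-P)S(iT)\,\cA\,\cB^{j-1-i}.
\]
The operator $\cA$ maps $L^1(W)$ into $L^\infty\subset H$, and $H\subset L^1(W)$ continuously. By Theorem~\ref{theo:L2}, the right side has norm at most $C\theta^j+C\sum_{i<j}e^{-\lambda iT}\theta^{j-1-i}$ on $L^1(W)$. This decays exponentially in $j$. Intermediate times are covered by \eqref{eq:lyap}.

If $N=1$, then $|V_1|\le1$ with probability bounded below, for every starting point. Taking $\cA$ for $R=1$ and composing it with $S(1)$ gives \eqref{eq:good} with $R=\infty$. The argument above then works with $W=1$. \qed

\section{The nonlinear Boltzmann equation in a packed bed}\label{sec:NL}

Let $\Omega$ be as in Theorem~\ref{theo:NL}. Two distinct spheres meet in at most a circle, so (R) holds. Every boundary point is of convex type, and we form corners from the balls themselves. A reflection is called \emph{regular} if it is transversal and occurs at a point lying on only one sphere.

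\subsection{Dispersion of the trajectories}

\begin{lem}\label{lem:time}
Given $R,T,\eta>0$, there is a compact set $K\subset\Omega$ such that every trajectory with speed in $[1/R,R]$ spends a time at most $\eta$ outside $K$ during $[0,T]$.
\end{lem}

\begin{proof}
Otherwise a sequence of occupation measures converges to a measure that charges $\partial\Omega$. By Lemma~\ref{lem:corner}(1), it is enough to show, for each corner, that the time spent in $\frac12B\cap\{\varrho<\delta\}$ tends to $0$ with $\delta$, uniformly in the trajectory.

Cut $[0,T]$ into a fixed number of intervals, so short that a trajectory meeting $\frac12B$ during one of them stays in $B$ throughout it. In such an interval $\varrho(X_t)$ is convex, so $\{t:\varrho(X_t)<\delta\}$ is an interval. Suppose it contains $[t_0-s,t_0+s]$, and let $(x,v)$ be the state just after $t_0$. For $y\in D$, the function
\[
t\mapsto|X_t-y|^2-|x+(t-t_0)v-y|^2
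\]
is convex by Lemma~\ref{lem:corner}(3). Its value and its right derivative vanish at $t_0$, so it is nonnegative. Therefore $\varrho(x\pm sv)\le\varrho(X_{t_0\pm s})<\delta$.

The set $D$ lies in an obstacle $\overline{B(z,r)}$, and $|x-z|\ge r$. The parallelogram identity gives $r^2+s^2|v|^2\le(r+\delta)^2$. Hence $s=O(\sqrt\delta)$.
\end{proof}

\begin{lem}\label{lem:ac}
Given a compact set $K\subset\Omega$ and $R,T,\eta>0$, there is $C$ such that, for every $x\in K$ and every bounded Borel function $F\ge0$,
\[
\int_0^T\!\!\int_{|v|\le R}F(t,X_t(x,v))\,dv\,dt\le\eta\sup F+C\sup_t\|F(t,\cdot)\|_{L^1(\Omega)} .
\]
\end{lem}

\begin{proof}
Fix $x_0\in\Omega$.

\smallskip\noindent\emph{Step 1. No conjugate points.}
Let $(\xi,\zeta)$ be the variation of $(X_t,V_t)$ produced by a nonzero variation of $v$, along a trajectory from $x_0$ with regular reflections. During free flight, $\frac d{dt}(\xi\cdot\zeta)=|\zeta|^2$. At a reflection on a sphere of radius $r$, differentiating the reflection law shows that $\xi\cdot\zeta$ increases by $2|V\cdot\nn|\,|\delta q|^2/r$, where $\delta q$ is the variation of the point of impact (see \cite{SC}). Hence $\xi\cdot\zeta>0$ for $t>0$, and $\partial_vX_t$ is invertible.

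\smallskip\noindent\emph{Step 2. Almost every direction gives only regular reflections.}
Consider the open set of directions $\omega$ whose first $j$ reflections are regular. Let $\Psi(s,\omega)$ be the point at arclength $s$ on the trajectory, continued in a straight line after its $j$-th reflection. By the computation of Step 1, $\Psi$ is a local diffeomorphism beyond that reflection.

The preimage of a sphere under $\Psi$ is a smooth surface. A direction leading to a tangential contact is a critical value of the projection of this surface onto $\mathbb S^2$. These directions form a null set by Sard's theorem. The preimage of the intersection of two spheres has dimension at most one, so it also projects to a null set. We conclude by induction on $j$.

\smallskip\noindent\emph{Step 3. Reflections do not accumulate.}
Suppose they accumulate at a finite time $t_*$, and let $y=\lim_{t\to t_*}X_t$. Near $t_*$, only obstacles containing $y$ are hit. So $|X_t-y|^2-|v|^2(t_*-t)^2$ is convex, by Lemma~\ref{lem:corner}(3). Since $|X_t-y|\le|v|(t_*-t)$, this function is nonpositive and is $O((t_*-t)^2)$. It therefore vanishes identically. The trajectory is then a straight segment near $t_*$, which is a contradiction.

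\smallskip\noindent\emph{Step 4. Conclusion.}
By Steps 2 and 3, for almost every $(t,v)$ the trajectory from $(x_0,v)$ has finitely many reflections up to time $t$, all regular, and $X_t\in\Omega$. This property is open in $(x,t,v)$, and $X_t$ is smooth where it holds. Choose a compact set of such $(t,v)$, with $t>0$, whose complement in $[0,T]\times B_R$ has measure at most $\eta$.

By Step 1, this compact set is covered by finitely many product neighbourhoods on which $v\mapsto X_t(x,v)$ is injective with Jacobian bounded below, uniformly for $x$ near $x_0$. A change of variables proves the estimate for such $x$. Finally, cover $K$ by finitely many neighbourhoods of this kind.
\end{proof}

\subsection{Decay of the linearized semigroup in $L^\infty$}

We now use the unknown $g=\sqrt M h$ and keep the same names for the operators. The following bounds are classical \cite[Chapter~3]{Gl}, \cite{Guo}. We have $\nu\ge\nu_0>0$. The kernel $\mathsf k$ of $\cK$ satisfies
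\begin{gather*}
|\mathsf k(v,v')|\le C\big(|v-v'|+|v-v'|^{-1}\big)e^{-|v-v'|^2/8},\\
\int|\mathsf k(v,v')|\langle v'\rangle^{-\beta}dv'\le C\jv^{-\beta-1}.
\end{gather*}
The quadratic term satisfies $\Pi\cQ(g,g)=0$ and
\begin{equation}\label{eq:Q}
\|\nu^{-1}\cQ(g_1,g_2)\|_\beta\le C\|g_1\|_\beta\|g_2\|_\beta .
\end{equation}
Let $\cK_R$ be the operator whose kernel is $\mathsf k$ restricted to
\[
|v|\le R,\qquad 1/R\le|v'|\le R,\qquad|v-v'|\ge1/R .
\]
This kernel is bounded, and $\cK_R\to\cK$ in the operator norm of $\|\cdot\|_\beta$. Since $\Omega$ is semialgebraic, the fields $b$ appearing in $\cN_\Omega$ are bounded, so $P$ is bounded for $\|\cdot\|_\beta$. We set $S_0(t)=e^{-\nu t}U(t)$.

\begin{lem}\label{lem:Linf}
There are $C,\lambda>0$ such that $\|S(t)(1-P)g_0\|_\beta\le Ce^{-\lambda t}\|g_0\|_\beta$.
\end{lem}

\begin{proof}
Assume $Pg_0=0$ and let $g(t)=S(t)g_0$. Take $\lambda<\nu_0/2$, smaller than the rate in Theorem~\ref{theo:L2}. The quantity $G=\sup_{s\le t}e^{\lambda s}\|g(s)\|_\beta$ is finite, because $\cK$ is bounded for $\|\cdot\|_\beta$. Iterating Duhamel's formula, with $*$ denoting convolution in time, we get
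\[
g=S_0g_0+(S_0\cK)*S_0g_0+(S_0\cK)^{*2}*S_0g_0+S_0*I,
\]
where
\[
I(s)=\iint_{t_1+t_2\le s}\cK S_0(t_1)\cK S_0(t_2)\cK g(s-t_1-t_2)\,dt_1dt_2 .
\]
The first three terms at time $s$ are bounded by $Ce^{-\lambda s}\|g_0\|_\beta$. It thus suffices to prove, for every $\eta>0$ and $s\le t$,
\begin{equation}\label{eq:I}
e^{\lambda s}\|I(s)\|_\beta\le\eta G+C_\eta\|g_0\|_{L^2},
\end{equation}
with $C_\eta$ independent of $t$. Indeed $\|g_0\|_{L^2}\le C\|g_0\|_\beta$, and the term $\eta G$ is absorbed for small $\eta$.

Choose $T$ and $R$ so large that discarding the region $\max(t_1,t_2)>T$, and replacing each $\cK$ by $\cK_R$, changes the left side of \eqref{eq:I} by at most $\eta G/2$. Let $F(s,x)=\int_{|v|\le R}|g(s,x,v)|\,dv$, with $F=0$ for $s<0$. After reversing velocities, the remaining term at $x$, multiplied by $\jv^\beta$, is at most $C_R$ times
\[
\int_0^T\!\!\int_{1/R\le|v_1|\le R}\ \int_0^T\!\!\int_{|v_2|\le R}F\big(s-t_1-t_2,X_{t_2}(x_1,v_2)\big)\,dv_2\,dt_2\,dv_1\,dt_1,
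\]
where $x_1=X_{t_1}(x,v_1)$. For $s-2T\le s'\le s$, the definition of $G$ and Theorem~\ref{theo:L2} give
\[
\|F(s')\|_{L^\infty}\le C_{R,T}\,e^{-\lambda s}G,\qquad\|F(s')\|_{L^1}\le C_{R,T}\,e^{-\lambda s}\|g_0\|_{L^2}.
\]
By Lemma~\ref{lem:time}, we can choose $K$ so that the part where $x_1\notin K$ contributes at most $\eta G/4$ to \eqref{eq:I}. Where $x_1\in K$, we apply Lemma~\ref{lem:ac} to the two inner integrals, with a small enough tolerance. This contributes at most $\eta G/4+C_\eta\|g_0\|_{L^2}$, and \eqref{eq:I} follows.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo:NL}}

Fix $\lambda<\nu_0/2$, strictly smaller than the rate in Lemma~\ref{lem:Linf}, and set $[g]=\sup_{t\ge0}e^{\lambda t}\|g(t)\|_\beta$. Let $q$ be a source term with $Pq=0$, and let $Y=S_0*q$. Since $\int_0^\infty\nu e^{-(\nu-\lambda)s}ds\le2$, we have $[Y]\le2[\nu^{-1}q]$. Duhamel's formula gives
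\[
S*q=(1-P)(S*q)=(1-P)Y+S*\big((1-P)\cK Y\big).
\]
By Lemma~\ref{lem:Linf}, $[S*q]\le C[\nu^{-1}q]$.

A mild solution is a fixed point of $\Theta(g)=S(\cdot)g_0+S*\cQ(g,g)$. The last estimate and \eqref{eq:Q} yield
\[
[\Theta(g)]\le C_0\|g_0\|_\beta+C_1[g]^2,\qquad[\Theta(g)-\Theta(\tilde g)]\le C_1([g]+[\tilde g])\,[g-\tilde g].
\]
For $\eps_0$ small, $\Theta$ is therefore a contraction of the ball $\{[g]\le2C_0\|g_0\|_\beta\}$. Its unique fixed point is the required solution. \qed

\end{document}
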